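\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}
\newtheorem{ex}[them]{Example}

\DeclareMathOperator{\law}{Law}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\leqc}{\preceq_{C}}
\newcommand{\leqcp}{\preceq_{C,+}}
\newcommand{\curt}{\mathrm{Curt}}
\newcommand{\hW}{\widehat{W}}

\title{The optimal modulus of continuity of the left-curtain coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

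\begin{document}

\begin{abstract}
Juillet proved that the shadow projection is Lipschitz for the Kantorovich distance, and showed that the left-curtain coupling is not. We prove that all shadow couplings are log-Lipschitz, through an estimate on their transition kernels. We then determine the modulus of continuity of the left-curtain coupling. For marginals on a fixed compact interval it is $2\eps\log(1/\eps)+O(\eps)$. Under a bound on the moment of order $q>1$, the constant $2$ becomes $2+1/(q-1)$. We also find the optimal H\"older exponent for the Wasserstein distances of order $1<p<q$.
\end{abstract}
\maketitle

\section*{Introduction}

The quantile coupling of two real probability measures is a Lipschitz function of its marginals for the Kantorovich distance $W$. Its martingale analogue is the left-curtain coupling $\curt(\mu,\nu)$ of Beiglb\"ock and Juillet \cite{BJ}, described further in \cite{HT,HN}. It sends each left part of $\mu$ to its \emph{shadow} in $\nu$. The main theorem of Juillet \cite{Ju} is the estimate
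\begin{equation}\label{juillet}
W(S^\nu(\mu),S^{\nu'}(\mu'))\leq W(\mu,\mu')+2W(\nu,\nu')
\end{equation}
for the shadow projection. It controls one shadow at a time, and it makes $\curt$ Lipschitz for a semimetric designed for that purpose. It does not determine the regularity of $\curt$ for the usual Kantorovich distance $W^{\R^2}$ on the plane. If compactly supported marginals move by $\eps$, cutting $\mu$ into $\eps^{-1/2}$ slices and applying \eqref{juillet} gives the bound $O(\sqrt\eps)$. On the other hand, an example in \cite{Ju} shows that the coupling can move by an amount of order $\eps\log(1/\eps)$.

Since then, \eqref{juillet} has been extended to supermartingale shadows by Bayraktar, Deng and Norgilas \cite{BDN}, and the qualitative stability of martingale transport on the line has been proved in \cite{BP,Wi,BJMP}. The closest later result is due to Jourdain and Pammer \cite[Proposition 2.9]{JP}. They show that the lifted shadow couplings of \cite{BJ2}, a family that includes the lifted curtain coupling, are continuous for the adapted Wasserstein distance. Their result gives no rate. For the value of the martingale transport problem in higher dimension, Mattesini and Wiesel \cite{MW} obtain H\"older rates of exponent at most $1/2$ under density and non-degeneracy conditions. To our knowledge the gap between $\eps\log(1/\eps)$ and $\sqrt\eps$ has remained open.

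We close this gap and identify the leading constant. Equip $\R^2$ with the $\ell^1$ norm. If the four marginals are carried by $[0,1]$ and $W(\mu,\mu')+W(\nu,\nu')\leq\eps\leq1$, we prove
\begin{equation}\label{intro}
W^{\R^2}(\curt(\mu,\nu),\curt(\mu',\nu'))\leq 2\eps\log(1/\eps)+7\eps,
\end{equation}
and we show that the constant $2$ cannot be lowered. The inequality comes from Theorem \ref{main}, which compares the transition kernels of arbitrary shadow couplings and assumes only finite first moments. In terms of shadows, \eqref{juillet} bounds the supremum norm of the difference of two curves of shadows, and Corollary \ref{successive} bounds its total variation. Theorem \ref{modulus} gives the optimal modulus of $\curt$ for the Wasserstein distance of order $p$ under a moment bound of order $q$, for all $1\leq p<q\leq\infty$. For $p=q$ uniform continuity fails.

From \cite{Ju} we use \eqref{juillet} itself and the description of successive shadows by sets of quantiles. We interpolate linearly between the two sets of data and differentiate all the shadows at once. The error made at one atom is spread uniformly over an interval, which grows as further atoms are projected. The normalised indicators of nested intervals have logarithmic total variation in $L^1$, and this gives the logarithm in \eqref{intro}. Our lower bounds refine the harmonic-series mechanism of Juillet's example; see also \cite[Remark 2.15]{JM} for a related example.

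Section \ref{s1} recalls the results that we use. Section \ref{s2} proves the estimate for shadow couplings. Section \ref{s3} computes the modulus of the curtain coupling, and ends with the adapted distance in the presence of atoms and two open questions.

\section{Reminders about shadows and shadow couplings}\label{s1}

\subsection{Distances and orders}
Let $\m$ be the set of finite positive measures on $\R$ with finite first moment, and $\p\subseteq\m$ the set of probability measures. We write $F_\mu$ and $G_\mu$ for the distribution and quantile functions, $\lambda$ for the Lebesgue measure, $|A|=\lambda(A)$ and $\log_+=\max(\log,0)$. For measures of equal mass,
$$W(\mu,\mu')=\|F_\mu-F_{\mu'}\|_1=\|G_\mu-G_{\mu'}\|_1=\sup_{f\in\mathrm{Lip}(1)}\int f\,\dd(\mu-\mu').$$
The Wasserstein distance of order $p$ is denoted by $W_p$ on $\R$, and by $W_p^{\R^2}$ on $\R^2$ with the $\ell^p$ norm. Thus $W^{\R^2}=W_1^{\R^2}$.

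We write $\mu\leqc\nu$ if $\int\varphi\,\dd\mu\leq\int\varphi\,\dd\nu$ for all convex $\varphi$, and $\mu\leqcp\nu$ if this holds for all non-negative convex $\varphi$. In $\p$, the relation $\mu\leqc\nu$ holds if and only if $\int_0^tG_\mu\geq\int_0^tG_\nu$ for all $t$, with equality at $t=1$ \cite[Theorem 3.A.5]{SS}. The right-hand side is convex in $t$. Hence $\frac1n\sum_{k=1}^n\delta_{x_k}\leqc\nu$ if and only if
\begin{equation}\label{major}
\frac1n\sum_{k\in B}x_k\geq\int_0^{\#B/n}G_\nu\,\dd\lambda\qquad\text{for all }B\subseteq\{1,\dots,n\},
\end{equation}
with equality when $\#B=n$.

\subsection{Shadows}
If $\mu\leqcp\nu$, the set $\{\eta:\mu\leqc\eta\leq\nu\}$ has a least element for $\leqc$. This is the shadow $S^\nu(\mu)$ \cite[Lemma 4.6]{BJ}. We need three facts.
\begin{enumerate}
\item[(S1)] The shadow of an atom is the part of $\nu$ between two quantiles \cite[Example 4.7]{BJ}.
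\item[(S2)] If $\mu_1+\mu_2\leqcp\nu$, then $\mu_2\leqcp\nu-S^\nu(\mu_1)$ and $S^\nu(\mu_1+\mu_2)=S^\nu(\mu_1)+S^{\nu-S^\nu(\mu_1)}(\mu_2)$ \cite[Theorem 4.8]{BJ}.
\item[(S3)] Estimate \eqref{juillet} holds if $\mu\leqcp\nu$, $\mu'\leqcp\nu'$, $\mu(\R)=\mu'(\R)$ and $\nu(\R)=\nu'(\R)$ \cite[Theorem 2.31]{Ju}.
\end{enumerate}

\subsection{Shadow couplings and the curtain coupling}\label{lifted}
Let $\mu\leqc\nu$ in $\p$, and let $(U,X)$ be a random pair with $U$ uniform on $[0,1]$ and $\law(X)=\mu$. By \cite[Theorem 1.1]{BJ2}, the law of $(U,X)$ has a unique extension $\hat\pi=\law(U,X,Y)$ such that
\begin{equation}\label{char}
\E(Y|U,X)=X,\qquad \P(U\leq s,\,Y\in\cdot)=S^\nu\big(\P(U\leq s,\,X\in\cdot)\big)\quad(0\leq s\leq1).
\end{equation}
It is called the \emph{lifted shadow coupling}. By the same theorem, the conditional law $\hat\pi_{U,X}$ of $Y$ given $(U,X)$ is carried by at most two points.

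The choice $X=G_\mu(U)$ gives $\law(X,Y)=\curt(\mu,\nu)$. In this case we write $\kappa_u=\hat\pi_{u,G_\mu(u)}$. For $\pi=\curt(\mu,\nu)$ and $\pi'=\curt(\mu',\nu')$ we set
$$\hW_p(\pi,\pi')^p=\int_0^1\big(|G_\mu(u)-G_{\mu'}(u)|^p+W_p(\kappa_u,\kappa'_u)^p\big)\,\dd u.$$
This distance dominates $W_p^{\R^2}(\pi,\pi')$. It also dominates the adapted distance between $\hat\pi$ and $\hat\pi'$ used in \cite{JP}.

Finally, a finitely supported martingale coupling is the left-curtain coupling of its marginals if it is \emph{left-monotone} \cite[Theorem 1.9]{BJ}. This means that its support contains no points $(x,y^-),(x,y^+),(x',y')$ with $x<x'$ and $y^-<y'<y^+$.

\section{Log-Lipschitz continuity of the shadow couplings}\label{s2}

\subsection{The main estimate}
Let $T_A$ denote the nearest point projection onto a compact interval $A$.

\begin{them}\label{main}
Let $\mu\leqc\nu$ and $\mu'\leqc\nu'$ in $\p$. Let $(U,X,X')$ be any random vector with $U$ uniform on $[0,1]$, $\law(X)=\mu$ and $\law(X')=\mu'$, and let $\hat\pi,\hat\pi'$ be the lifted shadow couplings with targets $\nu,\nu'$. Set
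$$\eps_s=\E\big(|X-X'|\ind_{U\leq s}\big)+W(\nu,\nu').$$
On an extension of the probability space there exist $Y$ and $Y'$, with conditional laws $\hat\pi_{U,X}$ and $\hat\pi'_{U,X'}$ given $(U,X,X')$, such that
\begin{equation}\label{master}
\E\Big(\big(|T_AY-T_AY'|-2r\big)_+\ind_{U\leq s}\Big)\leq\eps_s\Big(4+2\log_+\frac{|A|}r\Big)
\end{equation}
for every $s\in[0,1]$, every $r>0$ and every compact interval $A$.
\end{them}

The proof occupies the rest of the section. We first give two consequences. Suppose that the marginals are carried by $[0,1]$ and that $W(\mu,\mu')+W(\nu,\nu')\leq\eps\leq1$. Taking $X=G_\mu(U)$, $X'=G_{\mu'}(U)$, $s=1$, $A=[0,1]$ and $r=\eps$, we obtain
\begin{equation}\label{bounded}
\hW_1(\curt(\mu,\nu),\curt(\mu',\nu'))\leq\eps\big(7+2\log(1/\eps)\big),
\end{equation}
which contains \eqref{intro}. The second consequence is a version of \eqref{juillet} for $N$ successive shadows. A direct use of \eqref{juillet} would give a bound of order $N\eps$.

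\begin{cor}\label{successive}
Let $\nu,\nu'$ have mass $m$ and be carried by one interval of length $D$. Assume $\sum_{k=1}^N\mu_k\leqcp\nu$, $\sum_{k=1}^N\mu'_k\leqcp\nu'$ and $\mu_k(\R)=\mu'_k(\R)$ for all $k$. Set $\nu_k=S^\nu(\sum_{i\leq k}\mu_i)-S^\nu(\sum_{i<k}\mu_i)$ and define $\nu'_k$ likewise. If $\eps=\sum_kW(\mu_k,\mu'_k)+W(\nu,\nu')>0$, then
$$\sum_{k=1}^NW(\nu_k,\nu'_k)\leq\eps\Big(6+2\log_+\frac{mD}\eps\Big).$$
\end{cor}
\begin{proof}
By homogeneity we assume $m=1$. With $\mu_{N+1}=\nu-\sum_{k\leq N}\nu_k$ we have $\sum_{k\leq N+1}\mu_k\leqc\nu$, and similarly with primes. Cut $[0,1]$ into consecutive intervals of lengths $\mu_k(\R)$. Given that $U$ is in the $k$-th interval, let $(X,X')$ be an optimal coupling of the normalised measures $\mu_k,\mu'_k$. By \eqref{char}, the distributions of $Y$ and $Y'$ restricted to this event are $\nu_k$ and $\nu'_k$. Apply \eqref{master} with $s=\sum_{k\leq N}\mu_k(\R)$ and $r=\eps$.
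\end{proof}

\subsection{Variations of the shadows along an interpolation}
A \emph{discrete datum} of size $n$ is a pair $(x,G)$, where $x\in\R^n$, the function $G:[0,1]\to\R$ is continuous and strictly increasing, and $\frac1n\sum_k\delta_{x_k}\leqc\nu:=G_\#\lambda$. The $x_k$ need not be ordered. We set
$$S_k=S^\nu\Big(\frac1n\sum_{i\leq k}\delta_{x_i}\Big),\qquad\nu_k=S_k-S_{k-1}.$$
As in \cite{Ju}, (S1) and (S2) provide sets $J_0=\emptyset$ and $J_k=J_{k-1}\cup[s_k,t_k]\subseteq[0,1]$ such that $S_k=G_\#\lambda|_{J_k}$. The sets $P_k=J_k\setminus J_{k-1}$ satisfy
\begin{equation}\label{pieces}
|P_k|=\frac1n,\qquad\int_{P_k}G\,\dd\lambda=\frac{x_k}n.
\end{equation}
For $i\leq k$, let $I_{i,k}$ be the image under $G$ of the connected component of $J_k$ that contains $[s_i,t_i]$. It is a compact interval of positive length. We set
$$h_{i,k}=\ind_{I_{i,k}}/|I_{i,k}|\quad(k\geq i),\qquad h_{i,i-1}=0.$$

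\begin{lem}\label{windows}
The intervals $I_{i,k}$ have the following properties.
\begin{enumerate}
\item[(a)] $x_i\in I_{i,i}\subseteq I_{i,i+1}\subseteq\dots\subseteq I_{i,n}=G([0,1])$.
\item[(b)] For $i,j\leq k$, the intervals $I_{i,k}$ and $I_{j,k}$ are equal or disjoint.
\item[(c)] If $h_{i,k}\neq h_{i,k-1}$, then $x_k\in I_{i,k}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{pieces}, $x_i\in G([s_i,t_i])$. The set $J_n$ is closed and has full measure, so it is $[0,1]$. This gives (a). Point (b) holds because $G$ is injective. For (c) with $k>i$, the only component of $J_k$ that is not a component of $J_{k-1}$ is the one containing $[s_k,t_k]$. Hence $I_{i,k}=I_{k,k}\ni x_k$.
\end{proof}

Let $(x,G)$ and $(x',G')$ be two discrete data of size $n$. Put $\dot x=x'-x$, $\dot G=G'-G$ and
$$x^\theta=x+\theta\dot x,\qquad G^\theta=G+\theta\dot G\qquad(0\leq\theta\leq1).$$
Condition \eqref{major} is linear in $(x,G)$, so $(x^\theta,G^\theta)$ is a discrete datum. A superscript $\theta$ marks the objects attached to it. We define the error at the $i$-th atom by
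$$e_i^\theta=\frac{\dot x_i}n-\int_{P_i^\theta}\dot G\,\dd\lambda.$$
The sets $P_i^\theta$ form a partition of $[0,1]$. Using also the equality case of \eqref{major}, we get
\begin{equation}\label{errors}
\sum_{i=1}^ne_i^\theta=0,\qquad\sum_{i\leq m}|e_i^\theta|\leq\bar\eps_m:=\frac1n\sum_{i\leq m}|\dot x_i|+\|\dot G\|_1\quad(m\leq n).
\end{equation}

\begin{lem}[Derivative of the successive shadows]\label{derivative}
Let $f_1,\dots,f_n\in C^1(\R^2)$. The function $\Psi(\theta)=\sum_k\int f_k(x_k^\theta,y)\,\dd\nu_k^\theta(y)$ is Lipschitz, and for almost every $\theta$
\begin{equation}\label{deriv}
\frac{\dd\Psi}{\dd\theta}=\sum_{k=1}^n\int_{P_k^\theta}\big(\dot x_k\,\partial_xf_k+\dot G(t)\,\partial_yf_k\big)(x_k^\theta,G^\theta(t))\,\dd t+\sum_{i=1}^ne_i^\theta\Lambda_i^\theta,
\end{equation}
where
$$\Lambda_i^\theta=\sum_{k=i}^n\int\partial_yf_k(x_k^\theta,y)\,\big(h_{i,k}^\theta-h_{i,k-1}^\theta\big)(y)\,\dd y.$$
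\end{lem}
\begin{proof}
1. Fix $k,l$ and let $\psi(\theta)=\int f_k(x_k^\theta,y)\,\dd S_l^\theta(y)$. All points and supports stay in a compact set, so $\psi$ is Lipschitz by (S3).

Extend $G$ and $G'$ to increasing homeomorphisms of $\R$. For a non-empty $B\subseteq\{1,\dots,l\}$, there is a unique interval $Q_B^\theta=[a_B(\theta),a_B(\theta)+\#B/n]$ such that
$$\int_{Q_B^\theta}G^\theta\,\dd\lambda=\frac1n\sum_{i\in B}x_i^\theta.$$
By the implicit function theorem, $a_B$ is $C^1$ on $]0,1[$ and
\begin{equation}\label{speed}
|G^\theta(Q_B^\theta)|\,\frac{\dd a_B}{\dd\theta}=\frac1n\sum_{i\in B}\dot x_i-\int_{Q_B^\theta}\dot G\,\dd\lambda.
\end{equation}
Hence every partition $\B$ of $\{1,\dots,l\}$ defines a $C^1$ function
$$\psi_\B(\theta)=\sum_{B\in\B}\int_{Q_B^\theta}f_k(x_k^\theta,G^\theta(t))\,\dd t.$$

2. For a given $\theta$, each component of $J_l^\theta$ is a union $\bigcup_{i\in B}P_i^\theta$. By \eqref{pieces} it equals $Q_B^\theta$. These sets $B$ form a partition $\B(\theta)$, and $\psi(\theta)=\psi_{\B(\theta)}(\theta)$.

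Each of the finitely many sets $\{\psi=\psi_\B\}$ has at most countably many isolated points. Thus, for almost every $\theta$, the function $\psi$ is differentiable at $\theta$ and has there the same derivative as $\psi_\B$ with $\B=\B(\theta)$. For $B\in\B(\theta)$, the right-hand side of \eqref{speed} is $\sum_{i\in B}e_i^\theta$, and $G^\theta(Q_B^\theta)=I_{i,l}^\theta$ for all $i\in B$. The motion of the two endpoints of $Q_B^\theta$ therefore contributes
$$\frac{\dd a_B}{\dd\theta}\int_{G^\theta(Q_B^\theta)}\partial_yf_k(x_k^\theta,y)\,\dd y=\sum_{i\in B}e_i^\theta\int\partial_yf_k(x_k^\theta,y)\,h_{i,l}^\theta(y)\,\dd y$$
to the derivative. Adding the derivative of the integrand, we find
$$\frac{\dd\psi}{\dd\theta}=\int_{J_l^\theta}\big(\dot x_k\partial_xf_k+\dot G\,\partial_yf_k\big)(x_k^\theta,G^\theta)\,\dd\lambda+\sum_{i\leq l}e_i^\theta\int\partial_yf_k(x_k^\theta,y)\,h_{i,l}^\theta(y)\,\dd y.$$
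Subtract the case $l=k-1$ from the case $l=k$ and sum over $k$.
\end{proof}

\subsection{Nested intervals and conclusion}

\begin{lem}\label{nested}
Let $I_1\subseteq\dots\subseteq I_m$ be compact intervals of positive length, $h_k=\ind_{I_k}/|I_k|$ and $h_0=0$. Let $r>0$, let $A$ be a bounded interval, and let $g_1,\dots,g_m$ be measurable with $|g_k|\leq\ind_A$. Assume that $g_k$ vanishes on $I_k$ whenever $|I_k|\leq r$ and $h_k\neq h_{k-1}$. Then
$$\Big|\sum_{k=1}^m\int g_k\,(h_k-h_{k-1})\,\dd\lambda\Big|\leq3+2\log_+\frac{|A|}r.$$
\end{lem}
\begin{proof}
The terms with $|I_k|\leq r$ vanish. If other terms remain, let $l$ be the first index with $|I_l|>r$, and let $h^*=\max_{k\geq l}h_k$. For fixed $y$, the sequence $0,h_l(y),\dots,h_m(y)$ stays at zero, jumps to $h^*(y)$ and is then non-increasing. Its total variation is at most $2h^*(y)$. The sum is therefore bounded in absolute value by $\int h_{l-1}+2\int_Ah^*\leq1+2\int_Ah^*$.

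For $t>0$, the set $\{h^*>t\}$ is either empty or an interval $I_k$ with $r<|I_k|<1/t$. Hence
$$\int_Ah^*\,\dd\lambda\leq\int_0^{1/r}\min(|A|,1/t)\,\dd t\leq1+\log_+\frac{|A|}r.\qedhere$$
\end{proof}

\begin{pro}\label{discrete}
Consider two discrete data of size $n$, and let $Z_k,Z'_k$ be the quantile functions of the probability measures $n\nu_k,n\nu'_k$. For $m\leq n$, $r>0$ and every compact interval $A$,
$$\frac1n\sum_{k\leq m}\int_0^1\big(|T_AZ_k-T_AZ'_k|-2r\big)_+\dd\lambda\leq\bar\eps_m\Big(4+2\log_+\frac{|A|}r\Big).$$
\end{pro}
\begin{proof}
Let $V_k=[\min(x_k,x'_k)-r,\max(x_k,x'_k)+r]$. For $k\leq m$ choose a continuous $g_k$ with $|g_k|\leq\ind_{A\setminus V_k}$, and set $g_k=0$ for $k>m$. We apply Lemma \ref{derivative} to $f_k(x,y)=\int_0^yg_k$.

The first sum in \eqref{deriv} is at most $\|\dot G\|_1$, and $\Lambda_i^\theta=0$ for $i>m$. If $|I_{i,k}^\theta|\leq r$ and $h^\theta_{i,k}\neq h^\theta_{i,k-1}$, then $I_{i,k}^\theta$ contains $x_k^\theta$ by Lemma \ref{windows}(c), so it is contained in $V_k$. Thus Lemma \ref{nested} applies to each $\Lambda_i^\theta$. Moreover $\Psi(1)-\Psi(0)=\sum_k\int g_k(F_{\nu_k}-F_{\nu'_k})\,\dd\lambda$. Using \eqref{errors} and taking the supremum over the $g_k$, we get
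$$\sum_{k\leq m}\int_{A\setminus V_k}|F_{\nu_k}-F_{\nu'_k}|\,\dd\lambda\leq\|\dot G\|_1+\bar\eps_m\Big(3+2\log_+\frac{|A|}r\Big).$$
Let $H_k(v)$ be the segment between $Z_k(v)$ and $Z'_k(v)$. By Fubini's theorem, the $k$-th term on the left equals $\frac1n\int_0^1|H_k(v)\cap(A\setminus V_k)|\,\dd v$. We conclude with
$$|T_AZ_k-T_AZ'_k|=|H_k\cap A|\leq|H_k\cap(A\setminus V_k)|+|\dot x_k|+2r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. We discretise $X$ and $X'$. Fix $j\geq1$ and choose simple random variables $\xi,\xi'$ within $1/j$ of $X,X'$ in $L^1$. Suppose that $(\xi,\xi')$ takes $d$ values. The probability space $\Omega$ has no atom, since it carries $U$. So each event $\{(l-1)2^{-j}<U\leq l2^{-j}\}$ can be cut into $M$ cells of equal probability, with $(\xi,\xi')$ constant on all but at most $d$ of them. List the $n=2^jM$ cells as $C_1,\dots,C_n$, in an order in which $l$ is non-decreasing. Let $x_k=\E(X|C_k)$ and $X_j=\sum_kx_k\ind_{C_k}$, and likewise with primes. Then $\|X-X_j\|_1\leq2/j+2\|\xi\|_\infty d/M$. Choosing $M$ large for each $j$, we have $X_j\to X$ and $X'_j\to X'$ in $L^1$.

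2. We regularise $\nu$ and $\nu'$. By Jensen's inequality $\law(X_j)\leqc\mu\leqc\nu$, so \eqref{major} holds. Choose a continuous non-decreasing $\tilde G$ on $[0,1]$ with $\int\tilde G=\int G_\nu$ and $\|\tilde G-G_\nu\|_1\leq1/(4n^2)$. Set $G_j(t)=\tilde G(t)+(t-1/2)/n$. For $1/n\leq t\leq1-1/n$,
$$\int_0^t(G_j-G_\nu)\,\dd\lambda\leq\frac1{4n^2}-\frac{t(1-t)}{2n}\leq0,$$
and the integral vanishes at $t=1$. Hence $(x,G_j)$ is a discrete datum, and $G_j\to G_\nu$ in $L^1$. We construct $(x',G'_j)$ in the same way.

3. On $\Omega\times{]0,1[}$, set $Y_j(\omega,v)=Z_k(v)$ and $Y'_j(\omega,v)=Z'_k(v)$ for $\omega\in C_k$. Their laws converge to $\nu$ and $\nu'$ for $W$, so these variables are uniformly integrable. Along a subsequence, $(U,X,X',Y_j,Y'_j)$ converges in law. We realise the limit as $(U,X,X',Y,Y')$ on an extension of $\Omega$.

For bounded continuous $\varphi$ we have $\E((Y_j-X_j)\varphi(U,X,X'))=0$. In the limit this gives $\E(Y|U,X,X')=X$. If $s$ is dyadic and $j$ is large, then $\{U\leq s\}=C_1\cup\dots\cup C_{ns}$ almost surely. So $\P(U\leq s,Y_j\in\cdot)$ is the shadow of $\P(U\leq s,X_j\in\cdot)$ in $(G_j)_\#\lambda$. By (S3), the second condition of \eqref{char} holds for dyadic $s$. Both of its sides increase with $s$ and have mass $s$, so it holds for all $s$. Therefore $\law(U,X,Y)=\hat\pi$.

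The conditional law of $Y$ given $(U,X,X')$ has mean $X$ and is carried by the support of $\hat\pi_{U,X}$, which has at most two points. It is thus equal to $\hat\pi_{U,X}$. The same arguments apply to $Y'$.

4. For dyadic $s$, Proposition \ref{discrete} with $m=ns$ is inequality \eqref{master} for $(Y_j,Y'_j)$, with $\bar\eps_{ns}$ in place of $\eps_s$. We have $\bar\eps_{ns}\to\eps_s$, and the integrand is bounded and continuous outside the null set $\{U=s\}$. This proves \eqref{master} for dyadic $s$, and then for all $s$ by continuity.
\end{proof}

\section{The modulus of the curtain coupling, examples and counterexamples}\label{s3}

\subsection{Definitions and statement}
For $1\leq q\leq\infty$, let $\D_q$ be the set of pairs $\mu\leqc\nu$ in $\p$ with $\|y\|_{L^q(\nu)}\leq1$. Other moment bounds reduce to this one by dilation. We set
$$\omega_{p,q}(\eps)=\sup W_p^{\R^2}\big(\curt(\mu,\nu),\curt(\mu',\nu')\big),$$
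where the supremum is over the pairs $(\mu,\nu),(\mu',\nu')\in\D_q$ with $W(\mu,\mu')+W(\nu,\nu')\leq\eps$. Replacing $W_p^{\R^2}$ by $\hW_p$ defines $\hat\omega_{p,q}\geq\omega_{p,q}$. For $q=\infty$, expressions in $q$ are understood as limits.

\begin{them}\label{modulus}
Let $1<q\leq\infty$. As $\eps\to0$,
\begin{align}
\omega_{1,q}(\eps)&=\Big(2+\frac1{q-1}\Big)\,\eps\log\frac1\eps+O(\eps),\label{m1}\\
\hat\omega_{1,q}(\eps)&=\Big(2+\frac2{q-1}\Big)\,\eps\log\frac1\eps+O(\eps),\label{m2}
\end{align}
with implied constants depending only on $q$. For $1<p<q$ there is a constant $C_p$ such that, for $0<\eps\leq1$,
\begin{equation}\label{m3}
2^{1-p}\,\eps^{\frac{q-p}{q-1}}\leq\omega_{p,q}(\eps)^p\leq\hat\omega_{p,q}(\eps)^p\leq C_p\,\eps^{\frac{q-p}{q-1}}.
\end{equation}
For $1\leq p<\infty$, the modulus $\omega_{p,p}(\eps)$ does not tend to zero with $\eps$.
\end{them}

The next two paragraphs contain the proof.

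\subsection{Upper bounds}
Let $q>1$ and $0<\eps\leq1$, and let $\pi,\pi'$ be curtain couplings as in the definition of $\omega_{p,q}(\eps)$. Set $R=\eps^{-1/(q-1)}\geq1$. If $Z$ is distributed as one of the four marginals and $1\leq p<q$, then
\begin{equation}\label{tail}
\E(|Z|-R)_+^p\leq\eps R^{p-1}.
\end{equation}
Indeed, the left-hand side is at most $R^{p-q}$ if $q<\infty$, and it vanishes if $q=\infty$.

\subsubsection{The distances $\hW_p$}
Apply Theorem \ref{main} with $X=G_\mu(U)$, $X'=G_{\mu'}(U)$, $s=1$ and $A=[-R,R]$. We have $\hW_p(\pi,\pi')^p\leq\E|X-X'|^p+\E|Y-Y'|^p$, and
$$|Y-Y'|\leq\Delta+(|Y|-R)_++(|Y'|-R)_+,\qquad\Delta:=|T_AY-T_AY'|\leq2R.$$
For $p=1$, the choice $r=\eps$ gives $\hW_1(\pi,\pi')\leq\eps(9+2\log(2R/\eps))$. This is the upper bound in \eqref{m2}.

For $p>1$, write $\Delta^p=p(p-1)\int_0^{2R}(\Delta-t)_+t^{p-2}\,\dd t$ and use \eqref{master} with $r=t/2$:
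$$\E\Delta^p\leq p(p-1)\,\eps\int_0^{2R}\Big(4+2\log\frac{4R}t\Big)t^{p-2}\,\dd t\leq p\Big(6+\frac2{p-1}\Big)\eps(2R)^{p-1}.$$
Also $\E|T_AX-T_AX'|^p\leq\eps(2R)^{p-1}$. With \eqref{tail} we obtain $\hW_p(\pi,\pi')^p\leq C_p\,\eps R^{p-1}$, the upper bound in \eqref{m3}. These bounds on $\E|Y-Y'|^p$ do not use the particular choice of $(U,X,X')$. They hold for all shadow couplings with marginals in $\D_q$ and $\eps_1\leq\eps$.

\subsubsection{The distance $W^{\R^2}$}
For finite $q$, the constant in \eqref{m1} is smaller than the one in \eqref{m2}. The gain comes from the order of the atoms and from the identity $\sum_ie_i^\theta=0$.

\begin{pro}\label{planar}
If $\eps\leq1/4$, then $W^{\R^2}(\pi,\pi')\leq\eps\big(49+\log(R/\eps^2)\big)$.
\end{pro}
\begin{proof}
1. Let $f$ be $1$-Lipschitz on $\R^2$. We first make it constant in $y$ near the diagonal and for large $|y|$. Put $r(x)=\eps(1+|x|)$ and
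$$\phi(x,y)=\int_0^y\ind_{\{|t|\leq R,\ |t-x|>3r(x)\}}\,\dd t.$$
This function is $4$-Lipschitz in $x$ and $1$-Lipschitz in $y$, and $|\phi(x,y)-y|\leq(|y|-R)_++6r(x)$. Let $\tilde f$ be the convolution of $f(x,\phi(x,y))$ with a smooth probability density carried by the $\ell^1$ ball of radius $\eps/2$. Then $|\partial_x\tilde f|\leq5$, $|\partial_y\tilde f|\leq1$, and
$$\partial_y\tilde f(x,y)=0\quad\text{if }|y|\geq2R\text{ or }|y-x|\leq2r(x).$$
Moreover $|f-\tilde f|\leq(|y|-R)_++6r(x)+3\eps$. By \eqref{tail}, the integral of $|f-\tilde f|$ is at most $16\eps$ for each of $\pi$ and $\pi'$.

2. Consider two discrete data in which $(x_k)_k$ and $(x'_k)_k$ are non-decreasing, and apply Lemma \ref{derivative} with $f_k=\tilde f$. We fix $\theta$ and omit it from the notation. We claim that
\begin{equation}\label{osc}
|\Lambda_i-\Lambda_j|\leq20+2\log(4R/\eps^2)\qquad(i<j).
\end{equation}
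Write $g_k=\partial_y\tilde f(x_k,\cdot)$, $r_i=r(x_i)$ and $c_{i,k}=\int g_k(h_{i,k}-h_{i,k-1})$. If $|I_{i,k}|\leq r_i$ and $h_{i,k}\neq h_{i,k-1}$, then $I_{i,k}$ contains $x_i$ and $x_k$. Hence $r_k\geq(1-\eps)r_i\geq r_i/2$, and $g_k$ vanishes on $I_{i,k}$. So Lemma \ref{nested} applies to $(I_{i,k})_k$ with $r=r_i$, for every $i$.

Let $m\geq j$ be the first index with $I_{i,m}=I_{j,m}$. For $k>m$ we have $c_{i,k}=c_{j,k}$. For $j\leq k<m$ we have $c_{i,k}=0$. Otherwise Lemma \ref{windows} would give $x_j\in[x_i,x_k]\subseteq I_{i,k}$, and then $I_{i,k}=I_{j,k}$. Let $d=x_j-x_i$, and let $l$ be the first index in $\{i,\dots,j-1\}$ with $|I_{i,l}|>d$, or $l=j$ if there is none. Then
$$\Lambda_i-\Lambda_j=\sum_{k=i}^{l-1}c_{i,k}+\sum_{k=l}^{j-1}c_{i,k}+c_{i,m}-\sum_{k=j}^mc_{j,k}.$$

We bound the four terms in absolute value. In the first sum, if it is not empty, we may restrict the $g_k$ to $I_{i,l-1}\cap[-2R,2R]$. Lemma \ref{nested} then gives the bound $3+2\log_+(\min(d,4R)/r_i)$. The same lemma bounds the last sum by $3+2\log_+(4R/r_j)$. Clearly $|c_{i,m}|\leq2$. If the second sum is not empty, summation by parts turns it into
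$$\int g_{j-1}h_{i,j-1}-\int g_lh_{i,l-1}+\sum_{k=l}^{j-2}\int(g_k-g_{k+1})h_{i,k}.$$
The integral of $g_k-g_{k+1}$ over any interval is at most $10(x_{k+1}-x_k)$ in absolute value, because $|\partial_x\tilde f|\leq5$. Since $|I_{i,k}|>d$ for $k\geq l$, the second sum is bounded by $12$. Finally,
$$\log_+\frac{\min(d,4R)}{r_i}+\log_+\frac{4R}{r_j}\leq\log\frac{4R}{\eps^2}.$$
If both terms are positive, this follows from $d\leq(1+|x_i|)(1+|x_j|)$. Otherwise it follows from $r_i,r_j\geq\eps$. This proves \eqref{osc}.

3. By \eqref{errors}, we may subtract $(\max_i\Lambda_i+\min_i\Lambda_i)/2$ from every $\Lambda_i$ in \eqref{deriv}. The first sum in \eqref{deriv} is bounded by $5\bar\eps_n$. Hence
$$|\Psi(1)-\Psi(0)|\leq\bar\eps_n\big(15+\log(4R/\eps^2)\big).$$
Now run the approximation in the proof of Theorem \ref{main} with $X=G_\mu(U)$ and $X'=G_{\mu'}(U)$. In its first step we may take the cells $C_k=\{(k-1)2^{-j}<U\leq k2^{-j}\}$, by martingale convergence. Then $(x_k)_k$ and $(x'_k)_k$ are non-decreasing. Along the subsequence, $\Psi(0)=\E\tilde f(X_j,Y_j)$ tends to $\int\tilde f\,\dd\pi$, and $\Psi(1)$ tends to $\int\tilde f\,\dd\pi'$. With step 1 we get $|\int f\,\dd(\pi-\pi')|\leq\eps(47+\log(4R/\eps^2))$.
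\end{proof}

\subsection{Lower bounds}
For $q>1$ and $R=\eps^{-1/(q-1)}$, take $\mu=\nu=\delta_0$ and $\mu'=\nu'=(1-\eps/R)\delta_0+(\eps/R)\delta_{R/2}$. These pairs are admissible for $\omega_{p,q}(\eps)$, and $W_p^{\R^2}(\pi,\pi')^p=2^{1-p}\eps R^{p-1}$. This gives the lower bound in \eqref{m3}, and the last assertion of Theorem \ref{modulus} for $p>1$. The case $p=1$ requires a construction.

\subsubsection{Ladders}
For $\eta>0$ and a sequence $z=(z_1<\dots<z_N)$ of positive numbers, we define
\begin{align*}
\gamma_z&=\sum_{k=1}^{N-1}\delta_{z_k}\otimes\Big[\Big(\frac\eta{z_k}-\frac\eta{z_{k+1}}\Big)\delta_0+\frac\eta{z_{k+1}}\delta_{z_{k+1}}\Big],\\
\gamma^0_z&=\frac\eta{z_1}\delta_{(0,0)}+\sum_{k=2}^{N-1}\frac\eta{z_k}\delta_{(z_k,z_k)},\qquad\Sigma(z)=\sum_{k=1}^{N-1}\Big(1-\frac{z_k}{z_{k+1}}\Big).
\end{align*}
Both measures are martingale transport plans of mass $\sum_{k<N}\eta/z_k$. Their first marginals differ only by the position of the first atom, and are at distance $\eta$. The second marginal of $\gamma_z-\gamma_z^0$ is $(\eta/z_N)(\delta_{z_N}-\delta_0)$. The plan $\gamma_z^0$ is carried by the diagonal, whereas
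\begin{equation}\label{cost}
\int|y-x|\,\dd\gamma_z=2\eta\,\Sigma(z).
\end{equation}

\begin{ex}[A first moment is not enough]
Take $\eta=1/N$ and $z_k=2^k\eta$. Add an atom at $(0,0)$ to $\gamma_z$ to obtain a probability measure $\pi$. It is left-monotone. Its marginals satisfy $(\mu,\nu)\in\D_1$ and $W(\mu,\nu)\leq2/N$. By \eqref{cost}, its distance to the diagonal coupling $\curt(\nu,\nu)$ is at least $1-1/N$. Thus $\omega_{1,1}(\eps)\geq1$ for all $\eps>0$.
\end{ex}

To lose only $O(\eps)$ in \eqref{m1} and \eqref{m2}, we need sequences that are fine in the middle and coarse at both ends.

\begin{lem}\label{grid}
If $b\geq\e a>0$, there is a sequence $a=z_1<\dots<z_N=b$ with $N\leq1+\lceil\log(b/a)\rceil^3$ and $b/3\leq z_{N-1}\leq2b/3$, such that for $1<q<\infty$
$$\Sigma(z)\geq\log\frac ba-2,\qquad\sum_k\frac1{z_k}\leq\frac Ka,\qquad\sum_kz_k^{q-1}\leq K_q\,b^{q-1}.$$
Here $K$ is universal and $K_q$ depends only on $q$.
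\end{lem}
\begin{proof}
Cut $[\log a,\log b]$ into $M=\lceil\log(b/a)\rceil$ intervals of equal length. This length lies in $[1/2,1]$. Cut the $l$-th interval into $n_l=\min(l,M+1-l)^2$ equal parts, and let the $\log z_k$ be the points of the resulting subdivision. The bounds on $N$ and $z_{N-1}$ are clear, since $n_l\leq M^2$ and $n_M=1$. The inequality $1-\e^{-t}\geq t-t^2/2$ gives $\Sigma(z)\geq\log(b/a)-\frac12\sum_l1/n_l\geq\log(b/a)-2$. The last two bounds follow from the convergence of $\sum l^2\e^{-l/2}$ and $\sum l^2\e^{-(q-1)l/2}$.
\end{proof}

\subsubsection{The extremal pair}\label{extremal}
Let $\eta$ be small, $a=4K\eta$ and $R=\eta^{-1/(q-1)}$. Lemma \ref{grid} provides sequences $v$ from $a$ to $1$, $z$ from $a$ to $R$, and $w=(w_1,\dots,w_L)$ from $1$ to $R$. If $q=\infty$, then $R=1$ and we take $L=1$. Choose $-1/3<\xi_1<\dots<\xi_{L-1}<-1/4$, and set for $t\geq1$
$$\rho_l(t)=\frac\eta t\,\delta_{-t}+\Big(\frac\eta{|\xi_l|}-\frac\eta t\Big)\delta_0.$$
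This is a positive measure with mass $\eta/|\xi_l|\leq4\eta$ and barycenter $\xi_l$. With $\tau$ the translation by $(-1,-1)$, we define
\begin{align*}
\pi&=c\,\delta_{(-2,-2)}+\tau_\#\gamma_v+\sum_{l<L}\delta_{\xi_l}\otimes\rho_l(w_l)+\gamma_z^0+\frac\eta R\,\delta_R\otimes(\delta_{-R}+\delta_R+\delta_{3R}),\\
\pi'&=c\,\delta_{(-2,-2)}+\tau_\#\gamma^0_v+\sum_{l<L}\delta_{\xi_l}\otimes\rho_l(w_{l+1})+\gamma_z+\frac\eta R\,\delta_R\otimes(2\delta_0+\delta_{3R}).
\end{align*}
Each ladder has mass at most $1/4$, and $\eta L\to0$. So for small $\eta$ one value $c>0$ makes both $\pi$ and $\pi'$ probability measures.

Both are martingale couplings, and their terms are listed in increasing order of $x$. Apart from the last one, the kernels that are not Dirac masses span the following open intervals:
\begin{itemize}
\item in $\pi$, first $]-1,-1+v_{k+1}[$ and then $]-w_l,0[$;
\item in $\pi'$, first $]-w_{l+1},0[$ and then $]0,z_{k+1}[$.
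\end{itemize}
None of these intervals is charged by a later kernel. Hence $\pi$ and $\pi'$ are left-curtain couplings.

Their first marginals satisfy $W(\mu,\mu')\leq2\eta$. Their second marginals are equal, because the sum over $l$ telescopes:
\begin{align*}
\nu-\nu'={}&\eta(\delta_0-\delta_{-1})+\Big[\eta(\delta_{-1}-\delta_0)-\frac\eta R(\delta_{-R}-\delta_0)\Big]\\
&-\frac\eta R(\delta_R-\delta_0)+\frac\eta R(\delta_{-R}+\delta_R-2\delta_0)=0.
\end{align*}
For $q<\infty$, Lemma \ref{grid} and the identity $\eta R^{q-1}=1$ give $\|y\|_{L^q(\nu)}\leq M_q$, with $M_q$ independent of $\eta$. For $q=\infty$ we take $M_q=3$.

\begin{proof}[Proof of the lower bounds in \eqref{m1} and \eqref{m2}]
Let $f(x,y)=|y_--x_-|-|y_+-x_+|$, where $x_\pm$ are the positive and negative parts of $x$. This function is $1$-Lipschitz. It equals $|y-x|$ on the negative quadrant and $-|y-x|$ on the positive one. By \eqref{cost}, the ladders contribute $2\eta(\Sigma(v)+\Sigma(z))$ to $\int f\,\dd(\pi-\pi')$. The atoms $\xi_l$ contribute $-2\eta\sum_l|\xi_l|(1/w_l-1/w_{l+1})\geq-\eta$, and the atom $R$ contributes $2\eta$. Therefore
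$$W^{\R^2}(\pi,\pi')\geq2\eta\Big(\log\frac R{a^2}-4\Big)=\Big(2+\frac1{q-1}\Big)\,2\eta\log\frac1\eta-O(\eta).$$

The atoms of $\mu$ and $\mu'$, taken in increasing order, have the same masses. So $\hW_1(\pi,\pi')$ can be computed atom by atom. In the ladder $z$, the first atom contributes $2\eta$ and the $k$-th contributes $2\eta(1-z_k/z_{k+1})$ for $k\geq2$. The same holds for $v$. The atom $\xi_l$ contributes $W(\rho_l(w_l),\rho_l(w_{l+1}))=2\eta(1-w_l/w_{l+1})$. Therefore
$$\hW_1(\pi,\pi')\geq2\eta\big(\Sigma(v)+\Sigma(w)+\Sigma(z)\big)\geq\Big(2+\frac2{q-1}\Big)\,2\eta\log\frac1\eta-O(\eta).$$
It remains to take $\eta=M_q\eps/2$ and to dilate all the measures by $1/M_q$. This completes the proof of Theorem \ref{modulus}.
\end{proof}

\begin{rem}[Stronger distances on the marginals]
For $q=\infty$, the pair above satisfies $\nu=\nu'$ and $W_\infty(\mu,\mu')\leq4K\eta$. Moreover $\pi'$ gives mass at least $\eta/2$ to the point $(z_{N-1},0)$, which is at distance at least $1/6$ from the support of $\pi$. So $W_p^{\R^2}(\pi,\pi')^p\geq6^{-p}\eta/2$. On a compact interval, the orders $\eps\log(1/\eps)$ and $\eps^{1/p}$ thus remain optimal when the marginals are compared in $W_p$, or even in $W_\infty$.
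\end{rem}

\begin{rem}[Other optimal martingale couplings]
Estimate \eqref{intro} does not extend to all martingale transport problems with Lipschitz cost. Let $\mu$ have a smooth compactly supported density, and let $\nu_t=\mu*\frac12(\delta_{-t}+\delta_t)$. Then $W(\mu,\nu_t)=O(t^2)$. A martingale coupling of $\mu$ and $\nu_t$ that maximises $\E|Y-X|$ has $\E|Y-X|\geq t$. It is therefore at distance at least $t$ from the diagonal coupling, which is the only martingale coupling of $\mu$ with itself.
\end{rem}

\subsection{The adapted distance in the presence of atoms}
Without lifting, the adapted distance between two couplings is
$$AW(\pi,\pi')=\inf_\chi\int\big(|x-x'|+W(\pi_x,\pi'_{x'})\big)\,\dd\chi(x,x'),$$
where $\chi$ ranges over the couplings of $\mu$ and $\mu'$. The map $\curt$ is not continuous for $AW$. Indeed, its kernel is $\nu$ when $\mu$ is a Dirac mass, and is carried by at most two points when $\mu$ has no atom. We show that large atoms are the only obstruction.

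\begin{cor}\label{adapted}
Let $\mu\leqc\nu$ and $\mu'\leqc\nu'$ be probability measures on $[0,1]$ with $W(\mu,\mu')+W(\nu,\nu')\leq\eps\leq1$. Assume that all atoms of $\mu$ and $\mu'$ have mass at most $\beta\leq1$. Then, with $0\log(1/0)=0$,
$$AW(\curt(\mu,\nu),\curt(\mu',\nu'))\leq\eps\Big(7+2\log\frac1\eps\Big)+8\beta\Big(9+2\log\frac1\beta\Big).$$
\end{cor}
\begin{proof}
1. Let $0<t<1$ and $\alpha\leq\mu$. For $b\in\{0,1\}$, (S2) gives $S^{\nu+t\delta_b}(t\delta_b+\alpha)=t\delta_b+S^\nu(\alpha)$. The shadow of $t\delta_1$ in a measure on $[0,1]$ can only be $t\delta_1$. Using (S2) in the other order, we get $S^{\nu+t\delta_1}(\alpha)=S^\nu(\alpha)$.

Divide the pairs $(t\delta_0+\mu,t\delta_0+\nu)$ and $(\mu+t\delta_1,\nu+t\delta_1)$ by $1+t$. By the identities above, their lifted curtain kernels at $(u+t)/(1+t)$ are $\kappa_u$ and $\kappa_{u+t}$ respectively, for almost every $u\in{]0,1-t[}$. The distances between their marginals add up to $2t/(1+t)$. So \eqref{bounded} gives
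$$\int_0^{1-t}W(\kappa_u,\kappa_{u+t})\,\dd u\leq2t\Big(7+2\log\frac1t\Big).$$

2. Let $\pi=\curt(\mu,\nu)$. Outside the atoms of $\mu$ we have $\pi_{G_\mu(u)}=\kappa_u$ almost everywhere. At an atom $x$, the kernel $\pi_x$ is the average of $\kappa_v$ over the interval $\{G_\mu=x\}$, whose length is at most $\beta$. By convexity of $W$,
$$\int_0^1W(\kappa_u,\pi_{G_\mu(u)})\,\dd u\leq\iint_{|u-v|\leq\beta}\frac{W(\kappa_u,\kappa_v)}{|u-v|}\,\dd u\,\dd v\leq4\beta\Big(9+2\log\frac1\beta\Big).$$
The same holds for $\pi'$. Take for $\chi$ the quantile coupling, and conclude with the triangle inequality and \eqref{bounded}.
\end{proof}

For instance, let $\mu\leqc\nu$ be carried by $[0,1]$, with $\mu$ atomless. Discretise both measures by averaging their quantile functions over $n$ equal intervals. This preserves the convex order, and Corollary \ref{adapted} applies with $\eps=2/n$ and $\beta=1/n$. The discrete curtain couplings therefore converge to $\curt(\mu,\nu)$ in $AW$ at the rate $O(n^{-1}\log n)$, with no further regularity assumption.

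\subsection{Open questions}
\begin{itemize}
\item Can the term of order $\beta\log(1/\beta)$ in Corollary \ref{adapted} be improved?
\item Does Theorem \ref{main} hold for the supermartingale shadow couplings of \cite{BDN}?
\end{itemize}

\end{document}
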